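\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{Higgs-Palatini inflation with an arbitrary sum of power law couplings and a universal bound on the tensor to scalar ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study Higgs-Palatini inflation when the coupling to gravity contains, besides the quadratic term, $m$ power law terms of arbitrary integer degrees, signs and sizes. The physical and geometrical symmetries of the action are made congruent for every value of the couplings, with a real metric. At leading order in slow roll we prove that a spectrum which remains red ($n_s\le1-r/16$) during $N$ e-foldings obeys $r\le24\pi^2A_s(\pi+2\ln m)^4/(\lambda N^4)$. Explicit couplings reach this expression with $\pi$ replaced by $-3\ln2$, so the growth with $m$ is optimal. For $\lambda=0.129$ and $N=50$, ten terms allow only $r<3\times10^{-9}$, and $r=10^{-3}$ requires more than $10^{42}$ terms. We also obtain a bound that uses only the observed scales, and one for convergent infinite series. The spectral index remains adjustable: one negative term of any higher degree reproduces its measured value.
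\end{abstract}

\section{Introduction}

A non-minimal coupling to gravity allows the Higgs field to drive inflation \cite{BS}, and the predictions then depend on the variational principle. In the Palatini formalism the coupling $\xi|\phi|^2R$ gives $n_s\simeq1-2/N$ and $r\simeq2/(\xi N^2)\sim10^{-12}$, with $N\simeq50$ \cite{BD,RT}. Current cosmic microwave background (CMB) data give $r<0.034$ and $n_s=0.9682\pm0.0032$. The latter moves to $0.9728\pm0.0029$ when DESI data are added \cite{Bal}.

These predictions rest on a truncation of the coupling, although the Higgs field is about twenty Planck masses when the observed scales leave the horizon. Jinno, Kubota, Oda and Park showed that a single term $|\phi|^4R$ with a coefficient of order $10^{-6}$ already changes them \cite{JKOP}. Loop corrections \cite{hill,crit,Gel} and derivative couplings \cite{GKLP} have been studied in particular models. An arbitrary coupling function was treated in \cite{DGR}, with the potential tied to that function. We know of no result that controls $r$ for the Higgs potential and a general sum of higher powers.

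A related line of work requires the action to respect the symmetries of the geometry selected by the Palatini principle \cite{APRF}. Madriz Aguilar, Reyna and Montes applied this idea to a single power law coupling $1+\epsilon|\phi|^{2n}$ \cite{MRM}. They found the $U(1)$ and Weyl symmetries to be compatible in the strong coupling limit, for an imaginary Weyl parameter, and reported $r<0.032$ for $n=2$ and a range of $\epsilon$.

In this paper we allow any number of powers and bound $r$ independently of their degrees and coefficients. The congruence of symmetries is obtained with a known mechanism \cite{JJ}. The new results are the bounds on $r$ and their optimality. As in Lyth's argument \cite{Lyth}, we relate $r$ to a field excursion. We then show that the excursion is limited by the number of terms alone, using classical tools of approximation theory \cite{BE,Smith}. Section 2 contains the invariant action and section 3 its Riemannian limit. In section 4 we formulate the inflationary model and bound the excursion. In section 5 we derive the consequences for the fluctuations, and section 6 gives some final remarks.

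\section{Basic formalism with a general power law coupling}

We set the reduced Planck mass to one, use the signature $(-,+,+,+)$ and write $s=\phi\phi^\dagger$. Our starting point is
\begin{equation}\label{S}
{\cal S}=\int d^4x\sqrt{-g}\Bigl[\frac F2\,g^{\mu\nu}R_{\mu\nu}(\Gamma)-\frac12g^{\mu\nu}D_\mu\phi(D_\nu\phi)^\dagger-V-\frac14B_{\mu\nu}B^{\mu\nu}\Bigr],
\end{equation}
where $D_\mu=\partial_\mu+i\alpha B_\mu$, $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$, $V=\frac\lambda4(s-\sigma^2)^2$ and
\begin{equation}\label{F}
F(s)=1+\xi s+\sum_{j=1}^m\epsilon_js^{n_j},\qquad 2\le n_1<\dots<n_m .
\end{equation}
The $n_j$ are integers, and $\xi$ and the $\epsilon_j$ are arbitrary real numbers. We only require $F>0$ at the field values that are visited. With this normalization the Higgs mass corresponds to $\lambda=0.129$.

To display the symmetries we introduce a Weyl scalar $\varphi$ and the metric $h_{\mu\nu}=e^{-\varphi}g_{\mu\nu}$. Following \cite{JJ}, we let the connection have torsion and identify the gauge field with its trace,
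\begin{equation}
B_\mu=\tfrac14\bigl(\Gamma^\alpha_{\mu\alpha}-\partial_\mu\ln\sqrt{-h}\bigr).
\end{equation}
Now consider the action
\begin{equation}\label{Sinv}
{\cal S}_{inv}=\int d^4x\sqrt{-h}\Bigl[\frac12h^{\mu\nu}R_{\mu\nu}(\Gamma)-\frac{h^{\mu\nu}D_\mu\phi(D_\nu\phi)^\dagger}{2F}-\frac V{F^2}-\frac14B_{\mu\nu}B^{\mu\nu}\Bigr]
\end{equation}
and the transformations, with $f$ and $\theta$ real,
\begin{equation}\label{tr}
g\to e^fg,\qquad\varphi\to\varphi+f,\qquad
\Gamma^\alpha_{\mu\beta}\to\Gamma^\alpha_{\mu\beta}-\delta^\alpha_\beta\,\partial_\mu\theta,\qquad\phi\to e^{i\alpha\theta}\phi .
\end{equation}
They leave $h$ and the curvature unchanged and send $B_\mu$ to $B_\mu-\partial_\mu\theta$. Hence \eqref{Sinv} is invariant. In the Weyl gauge $\varphi=-\ln F$ it reduces to \eqref{S}.

To apply the Palatini principle we write $\Gamma^\alpha_{\mu\beta}=\{^{\,\alpha}_{\mu\beta}\}_h+\delta^\alpha_\beta B_\mu+C^\alpha_{\mu\beta}$, with $C^\alpha_{\mu\alpha}=0$. The curvature term is independent of $B$, and the other terms are independent of $C$. The stationary connections of the curvature term are exactly $\{^{\,\alpha}_{\mu\beta}\}_h+\delta^\alpha_\beta X_\mu$, with $X_\mu$ arbitrary \cite{DP}. Therefore $C=0$ and
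\begin{equation}
\nabla_\mu g_{\alpha\beta}=(\partial_\mu\varphi-2B_\mu)\,g_{\alpha\beta}.
\end{equation}
Under \eqref{tr} this Weyl one-form changes by $\partial_\mu(f+2\theta)$. Thus a $U(1)$ transformation acts on it exactly as the Weyl transformation with $f=2\theta$. This compatibility relation is real and holds for every $F$. Its price is a vectorial torsion, which vanishes with $B_\mu$.

\section{The Riemannian limit}

The choice $f=-\varphi$ makes $h$ the metric. For real $\phi$ the $U(1)$ current vanishes, so we may consistently set $B_\mu=0$, and the geometry becomes Riemannian. As usual during inflation, we neglect $\sigma^2\sim10^{-32}$. In terms of $G(s)=F(s)/s$ we arrive at
\begin{equation}\label{SE}
{\cal S}=\int d^4x\sqrt{-h}\Bigl[\frac R2-\frac12(\partial\Phi)^2-U\Bigr],\qquad
d\Phi=\frac{d\ln s}{2\sqrt G},\qquad U=\frac{\lambda}{4G^2}.
\end{equation}

The invariant action of \cite{MRM} is different: it lacks the factors $1/F$ and $1/F^2$ of \eqref{Sinv}. Its kinetic term and potential are those of $\phi$ rewritten in another variable, so its Riemannian limit is \eqref{SE} with $F=1$, whatever $n$ and $\epsilon$ are. This is minimally coupled quartic inflation, with $r=16/(N+1)\simeq0.25$ for $N=63$. The smaller values quoted in \cite{MRM} follow from dropping the constant term of $F$ in the potential while keeping it in the kinetic function. For this reason we work with \eqref{Sinv}, which preserves the dynamics of \eqref{S}.

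\section{The inflationary model}

From here on we work at leading order in slow roll. The dynamics is governed by the function
\begin{equation}\label{Y}
Y(s)=-s\frac{dG}{ds}=\frac1s-\sum_{j=1}^mk_j\epsilon_js^{k_j},\qquad k_j=n_j-1\ge j .
\end{equation}
Indeed, \eqref{SE} gives $U_{,\Phi}/U=4Y/\sqrt G$. If $\tau$ counts e-foldings forward in time, the equation $d\Phi/d\tau=-U_{,\Phi}/U$ becomes
\begin{equation}\label{flow}
\frac{d\ln s}{d\tau}=-8Y,\qquad
\epsilon_V\equiv\frac12\Bigl(\frac{U_{,\Phi}}U\Bigr)^2=\frac{d\ln G}{d\tau}=\frac{v^2}{8G},\qquad v\equiv8|Y| .
\end{equation}
Thus $v$ is the speed of $\ln s$ per e-folding. A solution cannot cross a zero of $Y$, so $s$ is monotonic and $Y$ keeps its sign.

The coupling $\xi$ does not appear in \eqref{Y}, as is familiar from the e-folding integral \cite{BD,DGR}. As a consequence, \emph{$Y$ has no constant term}. This prevents $v$ from being nearly constant over a long range of $\ln s$, as we now show.

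\subsection{A bound on the excursion of the Higgs field}

Let $\Sigma\subset(0,\infty)$ be a compact set of logarithmic length $\ell=\int_\Sigma ds/s>0$. Suppose that on $\Sigma$ the function $Y$ has one sign and $y\le|Y|\le\kappa y$, with $y>0$ and $\kappa>1$. Put $\bar y=\pm(\kappa+1)y/2$, with the sign of $Y$. Then $E=1-Y/\bar y$ is a combination of the powers of $s$ with exponents in $\Lambda=\{-1,0,k_1,\dots,k_m\}$. Its constant term is $1$, and $|E|\le(\kappa-1)/(\kappa+1)$ on $\Sigma$.

We will use Descartes' rule of signs in the following form. A non-zero combination of $p$ powers has at most $p-1$ positive zeros. If it has $p-1$, they are simple and its coefficients are non-zero and alternate in sign.

Take nodes $s_0<\dots<s_{m+1}$ in $\Sigma$. By this rule there is a unique combination $L_i^\Lambda$ of the powers in $\Lambda$ that equals $1$ at $s_i$ and vanishes at the other nodes. Call its constant term $w_i(\Lambda)$. Since $i$ simple zeros lie to the left of $s_i$, the coefficient of $1/s$ in $L_i^\Lambda$ has sign $(-1)^i$, and $w_i$ has sign $(-1)^{i+1}$. The constant term of $E=\sum_iE(s_i)L_i^\Lambda$ then gives
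\begin{equation}\label{dual}
\frac{\kappa+1}{\kappa-1}\le\sum_{i=0}^{m+1}|w_i(\Lambda)| .
\end{equation}

First we remove the dependence on the exponents, with the comparison argument of \cite{Smith}. Let $j$ be the first index with $k_j>j$, and obtain $\Lambda'$ from $\Lambda$ by replacing $k_j$ with $j$. The difference $L_i^{\Lambda'}-L_i^\Lambda$ contains $m+3$ powers and vanishes at $m+2$ nodes. Its coefficient of $s^j$ is that of $L_i^{\Lambda'}$, which is not zero. The coefficients of both functions alternate, and both contain the same powers below $s^j$. Hence $w_i(\Lambda')-w_i(\Lambda)$ has the sign of $w_i(\Lambda')$, which is also the sign of $w_i(\Lambda)$. It follows that $|w_i(\Lambda')|>|w_i(\Lambda)|$. By repeating this step we may replace $\Lambda$ in \eqref{dual} with $\Lambda_0=\{-1,0,1,\dots,m\}$.

Next we remove the dependence on the shape of $\Sigma$, as in the proof of Remez's inequality \cite{BE}. For $\Lambda_0$ we have $L_i=(s_i/s)\prod_{k\ne i}(s_k-s)/(s_k-s_i)$, so
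\begin{equation}
|w_i(\Lambda_0)|=\sum_{j\ne i}x_j\prod_{k\ne i}\frac1{|1-x_k|},\qquad x_k=\frac{s_i}{s_k}.
\end{equation}
On each side of $x=1$, both $1/|1-x|$ and $x/|1-x|$ decrease when $|\ln x|$ grows. Therefore spreading the nodes in $\ln s$ lowers every $|w_i|$. Given any nodes $\hat s_i$ in $[1,e^\ell]$, choose $s_i\in\Sigma$ so that $\Sigma\cap(0,s_i]$ has logarithmic length $\ln\hat s_i$. Then $s_k/s_i\ge\hat s_k/\hat s_i$ for $k>i$. Thus \eqref{dual} also holds with the weights computed at the $\hat s_i$.

It remains to choose these nodes. Let $q=\tanh(\ell/4)=e^{-u}$ and $\mu=(1-q)^{-2}$, and consider the Chebyshev-Markov function
\begin{equation}
T=\frac12\Bigl(\omega+\frac1\omega\Bigr),\qquad\omega=z^m\frac{z-q}{1-qz},\qquad s=\mu(1-qz)\Bigl(1-\frac qz\Bigr).
\end{equation}
It is invariant under $z\to1/z$, so it is a rational function of $s$. Its only poles are a simple one at $s=0$ and one of order $m$ at infinity. Hence it is a combination of the powers in $\Lambda_0$.

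When $z$ runs over the upper unit semicircle, $s$ goes from $1$ to $e^\ell$, while $|\omega|=1$ and $\arg\omega$ increases from $0$ to $(m+1)\pi$. Thus there are $m+2$ nodes with $T(\hat s_i)=(-1)^i$. For these nodes the constant term of $T$ is $t_0=-\sum_i|w_i|$. On the other hand, $t_0=d(sT)/ds$ at $z=q$, where
\begin{equation*}
sT=\frac\mu2\bigl[z^{-m-1}(1-qz)^2+z^{m-1}(z-q)^2\bigr],\qquad\frac{ds}{dz}\Big|_{z=q}=\frac{\mu(1-q^2)}q .
\end{equation*}
This gives $-t_0=\frac12q^{-m}[(m+1)q^{-1}-(m-1)q]=e^{mu}(\cosh u+m\sinh u)$.

The last expression increases with $u$, while $\ell=2\ln\coth(u/2)$ decreases with $u$. Therefore \eqref{dual} yields
\begin{equation}\label{ell}
\ell\le\ell_m(\kappa)\equiv2\ln\coth\frac{u_m}2,\qquad
e^{mu_m}(\cosh u_m+m\sinh u_m)=\frac{\kappa+1}{\kappa-1}.
\end{equation}
Equality holds for $Y\propto1-T/t_0$, so \eqref{ell} cannot be improved. In particular $\ell_0=\ln\kappa$.

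For $m\ge1$ there is a simple estimate. Since $\cosh u+m\sinh u\le e^{mu}$, we have $e^{2mu_m}\ge(\kappa+1)/(\kappa-1)$, which is equivalent to $\tanh(mu_m/2)\ge e^{-\operatorname{arccosh}\kappa}$. Also $\tanh(mu_m/2)\le m\tanh(u_m/2)=me^{-\ell_m/2}$. Hence
\begin{equation}\label{ell2}
\ell_m(\kappa)\le2\ln m+2\operatorname{arccosh}\kappa .
\end{equation}

\section{The fluctuations of the inflaton}

For the action \eqref{SE} the scalar spectrum is ${\cal P}=U/(24\pi^2\epsilon_V)$, and $r=16\epsilon_V$. With the help of \eqref{flow} we obtain
\begin{equation}\label{obs}
{\cal P}=\frac{\lambda}{12\pi^2Gv^2},\qquad r=\frac{2v^2}G,\qquad
n_s-1=-\epsilon_V-2\frac{d\ln v}{d\tau}=-\epsilon_V+16s\frac{dY}{ds}.
\end{equation}
A star will denote the pivot scale, where ${\cal P}=A_s$. Eliminating $G$ there gives
\begin{equation}\label{rv}
r=\frac{24\pi^2A_s}\lambda\,v_*^4\simeq3.856\times10^{-6}\,v_*^4 .
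\end{equation}
All numerical values are for $A_s=2.1\times10^{-9}$ and $\lambda=0.129$. Since the Hubble parameter is $H\propto1/G$, we also have $v\propto(H/{\cal P})^{1/2}$. Thus a flat spectrum requires a nearly constant $v$, which is what \eqref{ell} restricts.

\subsection{The tensor to scalar ratio}

Consider first a window of $W$ e-foldings that contains the pivot, in which ${\cal P}/H$ varies at most by a factor $\kappa^2$. There $v$ varies at most by a factor $\kappa$, and \eqref{ell} implies
\begin{equation}\label{exc}
\int v\,d\tau=|\Delta\ln s|\le\ell_m(\kappa).
\end{equation}
Since $v\ge v_*/\kappa$ in the window, \eqref{rv} gives
\begin{equation}\label{B1}
r\le\frac{24\pi^2A_s}\lambda\Bigl[\frac{\kappa\,\ell_m(\kappa)}W\Bigr]^4 .
\end{equation}
Nothing has been assumed outside the window, not even slow roll.

As a benchmark we take $W=5$, corresponding to $0.002<k\,{\rm Mpc}<0.3$, where reconstructions of the spectrum are available \cite{Planck,Ches}. We allow ${\cal P}$ to vary there by a factor $1.45$; the fitted power law varies by less than $1.2$. The observed limit on $r$ lets $H$ change by less than $2\%$ in this range, so we may use $\kappa=11/9$.

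A stronger bound follows from the whole evolution. Suppose that slow roll lasts at least $N$ e-foldings after the pivot leaves the horizon. Let $v_0$ be the minimum of $v$ during them, and let $\ell(\kappa)$ be the logarithmic length of the part of the trajectory where $v\le\kappa v_0$. Using $v_0/v=\int_{v/v_0}^\infty d\kappa/\kappa^2$ and \eqref{ell2}, we find for $m\ge1$
\begin{equation}\label{cake}
v_0N=\int\frac{v_0}v\,|d\ln s|=\int_1^\infty\frac{\ell(\kappa)}{\kappa^2}\,d\kappa
\le2\ln m+\int_1^\infty\frac{2\,d\kappa}{\kappa\sqrt{\kappa^2-1}}=2\ln m+\pi .
\end{equation}
Inserting this in \eqref{rv} we arrive at our main result: \emph{for every coupling of the form \eqref{F} with $m\ge1$,}
\begin{equation}\label{B2}
\boxed{\;r\le\frac{24\pi^2A_s}\lambda\,\frac{(\pi+2\ln m)^4}{N^4}\,\Delta\;},\qquad
\Delta=\Bigl(\frac{v_*}{v_0}\Bigr)^4=\max\Bigl(\frac{{\cal P}\,H_*}{A_s\,H}\Bigr)^2 ,
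\end{equation}
where the maximum is taken over the $N$ e-foldings. By \eqref{obs}, $v$ does not decrease as long as $n_s\le1-r/16$. Hence $\Delta=1$ for a spectrum that stays red in this sense. For $m=0$ the same integral replaces $\pi+2\ln m$ with $1$, which is the standard Palatini value.

Table \ref{tab} evaluates both bounds. To reach $r=10^{-3}$, \eqref{B1} requires more than $10^3$ terms. With a red spectrum and $N=50$, \eqref{B2} requires $\pi+2\ln m>200$, that is, $m>10^{42}$.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
$m$&$\ell_m(11/9)$&Bound \eqref{B1}, $W=5$&Bound \eqref{B2}, $N=50$, $\Delta=1$\\
\hline
0&0.201&$2.3\times10^{-11}$&$6.2\times10^{-13}$\\
1&1.310&$4.1\times10^{-8}$&$6.1\times10^{-11}$\\
2&2.279&$3.8\times10^{-7}$&$2.6\times10^{-10}$\\
10&5.301&$1.1\times10^{-5}$&$2.3\times10^{-9}$\\
100&9.897&$1.4\times10^{-4}$&$1.5\times10^{-8}$\\
1000&14.50&$6.1\times10^{-4}$&$5.2\times10^{-8}$\\
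\hline
\end{tabular}
\caption{Upper bounds on $r$, rounded upwards, for $m$ higher powers of any degrees and coefficients. They scale as $1/\lambda$.}
\label{tab}
\end{table}

The argument extends to an infinite series $F=1+\xi s+\sum_{n\ge2}\epsilon_ns^n$ whose radius of convergence exceeds the largest value $b$ of $s$ on the trajectory. The amount of cancellation among its terms is measured by
\begin{equation}
M=\frac8{v_0}\sum_{n\ge2}(n-1)|\epsilon_n|\,b^{n-1}.
\end{equation}
Let $d$ be the least positive integer with $e^d\ge2M$. For $s\le b/e$, the terms of $Y$ of degree above $d$ add up to at most $Me^{-d}v_0/8\le v_0/16$ in absolute value. Hence, where also $v\le\kappa v_0$, the truncated $Y$ has one sign and varies at most by a factor $2\kappa+1$. The range $s>b/e$ has logarithmic length $1$, so \eqref{ell2} gives $\ell(\kappa)\le1+2\ln d+2\ln(4\kappa+2)$.

Since $\int_1^\infty\ln(4\kappa+2)\,d\kappa/\kappa^2=\ln(27/2)$, the integral in \eqref{cake} now leads to
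\begin{equation}\label{B3}
r\le\frac{24\pi^2A_s}\lambda\,\frac{(6.21+2\ln d)^4}{N^4}\,\Delta .
\end{equation}
Thus the bound grows only as $(\ln\ln M)^4$. Even a cancellation to one hundred digits, $M=10^{100}$ and $d=231$, leaves $r<6\times10^{-8}$ for $N=50$ and $\Delta=1$.

\subsection{Couplings that approach the bounds}

Let $K$ be a polynomial with $K(0)=1$ and $y_0\equiv-K'(0)>0$, and let $\gamma\ge0$. The function
\begin{equation}\label{ans}
Y(s)=y_0+\frac{K(s)}s-\gamma\int_0^s\frac{1-K(t)}t\,dt
\end{equation}
has residue $1$ and no constant term, so it has the form \eqref{Y}. If $Y>0$ on $(0,b]$, then $F=s[G(b)+\int_s^bY\,dt/t]$ is a polynomial with $F(0)=1$ that is positive on $[0,b]$. The field rolls from $s=b$ towards the vacuum. The constant $G(b)>0$ is adjusted through $\xi$, and we use it to fit $A_s$.

First take $\gamma=0$ and $p=\lfloor m/2\rfloor$, and define in terms of Legendre polynomials
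\begin{equation}
K(s)=\frac{\int_s^bJ\,dt}{\int_0^bJ\,dt},\qquad J(t)=\Bigl[\sum_{j=0}^p(2j+1)P_j\Bigl(1-\frac{2t}b\Bigr)\Bigr]^2 .
\end{equation}
This coupling has at most $2p\le m$ higher powers. We have $J(0)=(p+1)^4$ and, by orthogonality, $\int_0^bJ\,dt=b(p+1)^2$. Hence $y_0b=(p+1)^2\ge m^2/4$.

On $(0,b]$ the function $K$ decreases from $1$ to $0$, so $Y$ decreases to $y_0$ and $Y\le y_0+1/s$. With $s_*=b$ we therefore have $\Delta=1$ and $v_*=8y_0$. The number of e-foldings down to $s=1/y_0$ satisfies
\begin{equation}\label{low}
v_*N\ge\int_{1/y_0}^b\frac{y_0\,ds}{1+y_0s}=\ln\frac{1+y_0b}2\ge2\ln m-3\ln2 .
\end{equation}
In this range $\epsilon_V\le r/4$. Also $|K'|\le y_0$ because $|P_j|\le1$, so $|n_s-1|\le\epsilon_V+4v_*$. Thus slow roll holds when $r\ll1$ and $\ln m\ll N$. Since $b$ is free, any $N$ can be arranged. Comparing \eqref{low} with \eqref{cake}, the largest value of $v_*N$ for a red spectrum is $2\ln m$ up to an additive constant between $-3\ln2$ and $\pi$.

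The same growth occurs with a power law spectrum of the observed tilt. Take $\gamma>0$, $u=4(\ln m)/m$ and $a=b\tanh^2(u/2)$, and use the Chebyshev polynomial
\begin{equation}
K(s)=\frac1{\cosh mu}\,T_m\Bigl(\frac{a+b-2s}{b-a}\Bigr),\qquad y_0=\frac{2m\tanh mu}{(b-a)\sinh u}.
\end{equation}
This coupling has at most $m$ higher powers. On $(0,a]$ the function $K$ is positive and decreasing, so $Y\ge Y(a)$ there. On $[a,b]$ we have $|K|\le2m^{-4}$, and Markov's inequality $|T_m'|\le m^2$ gives $K'=O(m^{-3})y_0$. Moreover $y_0a=m\tanh(mu)\tanh(u/2)\simeq2\ln m$. Hence on $[a,b]$
\begin{equation}
Y=Y(b)+\gamma\ln\frac bs,\qquad n_s=1-16\gamma-\epsilon_V,
\end{equation}
up to errors $O(m^{-3})(\gamma+y_0)$, where $y_0=Y(b)+O(\gamma\ln m)$.

The interval has logarithmic length $\ell=2\ln m-2\ln\ln m+O(1)$. Choose the scale $b$ so that $Y(b)=\gamma\ell/(e^{8\gamma W}-1)$. By \eqref{flow}, up to errors that vanish at large $m$, the field crosses the interval in $W$ e-foldings while $v$ varies by the factor $\kappa=e^{8\gamma W}$. Since $\ell/\ell_m(\kappa)\to1$, these models saturate \eqref{exc} to leading order in $\ln m$. For $W=N=50$ and $16\gamma=0.0272$ they give $v_*N\simeq0.70\,\ell$, so $r$ is asymptotically about one quarter of \eqref{B2}.

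\subsection{The spectral index}

It follows from \eqref{Y} and \eqref{obs} that
\begin{equation}\label{ns}
1-n_s=\epsilon_V+\frac{16}s+16\sum_{j=1}^mk_j^2\epsilon_js^{k_j}.
\end{equation}
Suppose that $\xi$ and all the $\epsilon_j$ are non-negative and that the field rolls towards the vacuum. Then $0<sY\le1$ and $\epsilon_V=8(sY)^2/(sF)\le8/s$, so inflation ends at some $s_e\le8$. The remaining number of e-foldings is $N=\int_{s_e}^{s_*}ds/(8sY)\ge s_*/8-1$. Therefore
\begin{equation}
n_s\le1-\frac2{N+1}.
\end{equation}
For $N\le55$ this is at least $2.9\sigma$ below the value obtained with DESI.

If in addition $\xi=0$, \eqref{ns} gives $1-n_s\ge16G$ for either direction of rolling. By \eqref{obs}, $G_*^2=\lambda/(6\pi^2A_sr)$, and hence
\begin{equation}
r(1-n_s)^2\ge\frac{128\lambda}{3\pi^2A_s}\simeq2.7\times10^8 .
\end{equation}
Thus a single power $1+\epsilon s^n$ with $n\ge2$ cannot give viable slow roll for any $\epsilon\ge0$.

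A quadratic term and one negative term are enough. Let $F=1+\xi s-\beta s^n$ with $\beta>0$, and put $x=(n-1)\beta s_*^n$ and $f_n(x)=\int_0^1dt/(1+xt^n)$. We neglect $s_e\simeq\sqrt{8/\xi}$ and $\epsilon_V$, which is justified by the values found below. Then $N=s_*f_n/8$ and
\begin{equation}\label{two}
n_s=1-\frac{2f_n(x)}N\bigl[1-(n-1)x\bigr],\qquad
r=\frac{24\pi^2A_s}{\lambda N^4}\bigl[(1+x)f_n(x)\bigr]^4 .
\end{equation}
As $x$ goes from $0$ to $1/(n-1)$, $n_s$ increases strictly from $1-2/N$ to $1$. Hence, for every $n\ge2$, each tilt in this range is obtained for exactly one such $x$.

The case $n=2$ is the one studied in \cite{JKOP}. Setting $x=\tan^2(\vartheta/2)$, \eqref{two} becomes $n_s=1-2\vartheta\cot\vartheta/N$. For $N=50$, the value $n_s=0.9728$ corresponds to $\vartheta\simeq0.949$, $\xi\simeq9.5\times10^8$, $\beta\simeq1.4\times10^{-6}$ and $r\simeq1.1\times10^{-12}$.

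\section{Final discussion}

In this paper we have considered Higgs-Palatini inflation with an arbitrary sum of power law couplings, in a formulation where the $U(1)$ and Weyl symmetries are congruent for all couplings. The higher powers can move the spectral index to its observed value, but they have very little effect on the detectability of tensor modes. The reason is that the speed of $\ln|\phi|^2$ has no constant term. With $m$ higher powers it can stay nearly constant only over a range of about $2\ln m$, and a large $r$ needs a much longer range. This gives the bounds \eqref{B1}, \eqref{B2} and \eqref{B3}, and the couplings of section 5.2 show that the dependence on $m$ is optimal.

These results concern the action \eqref{S} at tree level and at leading order in slow roll. A smaller constant $\lambda$ weakens the bounds in proportion; for $\lambda=10^{-3}$, a red spectrum with $N=50$ and $r=10^{-3}$ still needs more than $10^{12}$ terms. We have not treated running couplings, higher powers in the potential or derivative couplings.

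Some restriction on the exponents is necessary. For $F=1+\epsilon s^{1-\delta}$ with $0<\delta\ll1$, one has $Y\simeq\delta G$ at large $s$. Then $r\simeq128\delta^2G$ and $A_s\simeq\lambda/(768\pi^2\delta^2G^3)$ can be chosen independently.

Within the stated class, a detection of tensor modes near $r\simeq12/N^2$, the prediction of metric Higgs inflation \cite{BS}, would rule out the quadratic Palatini model together with all its extensions by up to a thousand higher powers. This conclusion uses only the benchmark flatness of the spectrum on CMB scales, with $\lambda=0.129$.

\end{document}
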